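\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Exact}{\operatorname{Exact}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dF}{\dim_{\mathrm F}}
\newcommand{\dFC}{\dim_{\mathrm{FC}}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\bw}{\mathbf w}
\begin{document}

\title{Fourier Dimension Estimates for Sets of Exact Approximation Order: The Critical Case and Arbitrary Shifts}
\author{Claude}
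\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\psi$ be positive and nonincreasing with $q^2\psi(q)\to0$, and let $\tau$ be its lower order. The Fourier dimension of the exact-order set $\Exact(\psi,\theta)$ is known for $\tau>2$. We treat the critical order $\tau=2$, with no restriction on how slowly $q^2\psi(q)$ tends to zero. The Fourier dimension is then at least $1/2$ for every rational shift $\theta$, including $\theta=0$, at least $1/4$ for almost every shift, and at least $1/6$ for every shift. We also show, for every shift, that $\Exact(\psi,\theta)$ contains a compact set of positive Fourier dimension if and only if $\tau$ is finite.
\end{abstract}

\section{Introduction}
\subsection{Metrical Diophantine approximation}
Let $\theta\in\R$ and let $\psi:\N\to(0,\infty)$ be nonincreasing. We write $E(\psi,\theta)$ for the set of real $x$ such that
\[\Bigl|x-\frac{p+\theta}{q}\Bigr|\le\psi(q)\quad\text{for infinitely many }(p,q)\in\Z\times\N .\]
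By the theorems of Khintchine and Sz\"usz, this set is Lebesgue-null if $\sum q\psi(q)$ converges and has full measure otherwise. A covering argument bounds its Hausdorff dimension by $2/\tau$, where
\[\tau:=\liminf_{q\to\infty}\frac{-\log\psi(q)}{\log q}\]
is the \textbf{lower order} of $\psi$. We will always assume that $q^2\psi(q)\to0$, so that $\tau\ge2$.

\subsection{Fourier dimension and normal numbers}
The \textbf{Fourier dimension} $\dF E$ of a Borel set $E\subset\R$ is the supremum of the $s\in[0,1]$ for which some probability measure with $\mu(E)=1$ satisfies $|\hat\mu(\xi)|\lesssim|\xi|^{-s/2}$. If $\supp\mu$ is required to be a compact subset of $E$, one obtains the \textbf{compact Fourier dimension} $\dFC E$; see \cite{EPS}. We have $\dFC E\le\dF E\le\dim_{\mathrm H}E$. By the criterion of Davenport, Erd\H os and LeVeque \cite{DEL}, a set with $\dF E>0$ contains normal numbers.

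Kaufman \cite{K81} showed that $E(q^{-\tau},0)$ has Fourier dimension $2/\tau$. By a different method \cite{K80}, he showed that the badly approximable numbers have positive Fourier dimension. The refinement of that method by Queff\'elec and Ramar\'e \cite{QR} gives the lower bound $2/9$. Chow, Zafeiropoulos and Zorin \cite{CZZ} constructed an inhomogeneous analogue of Kaufman's measure, which lives on pairs $(x,\theta)$, so that the shift is not fixed.

\subsection{Sets of exact approximation order}
The set of numbers of \textbf{exact approximation order} $\psi$ is
\[\Exact(\psi,\theta):=E(\psi,\theta)\setminus\bigcup_{0<c<1}E(c\psi,\theta).\]
For $\theta=0$ its Hausdorff dimension is $2/\tau$, by work of Bugeaud \cite{B} and of Bugeaud and Moreira \cite{BM}. Its Fourier dimension was first studied by Fraser and Wheeler. In \cite{FW1} they treated large $\tau$, with a Diophantine condition on the shift. In \cite{FW2} they proved the following.

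\begin{theorem}[Fraser--Wheeler]\label{FW}
Suppose that $q^2\psi(q)\le1$, that $q^2\psi(q)\to0$, and that $-\log\psi(q)/\log q$ converges to a limit $\tau<(13+\sqrt{73})/8$. Then $\dFC\Exact(\psi,0)>0$.
\end{theorem}

The lower bound obtained there is small and is not made explicit, and the authors point out that their technique does not appear to accommodate a shift. Tan and Zhou \cite{TZ} discuss a variant in which exactness is measured on a logarithmic scale. Recently He, Li and Wang \cite{HLW} proved that $\dF\Exact(\psi,\theta)=2/\tau$ for all $\theta$ when $\tau>2$. (Their definition admits denominators of both signs, which makes no difference for $\theta=0$.) They show that a measure of Kaufman type on $E(\psi,\theta)$ gives no mass to the sets $E(c\psi,\theta)$. This uses the convergence of $\sum q\psi(q)$, and their theorem does not address $\dFC$.

The case $\tau=2$ contains every $\psi$ for which the series diverges, such as $\psi(q)=1/(q^2\log q)$. For these functions each set $E(c\psi,\theta)$ that has to be avoided has full Lebesgue measure. Our main result concerns this case.

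\begin{theorem}\label{main}
Let $\psi$ be positive and nonincreasing, with $q^2\psi(q)\to0$ and $\tau=2$.
\begin{enumerate}
\item[(a)] If $\theta$ is rational, then
\[\dF\Exact(\psi,\theta)\ge\frac12\qquad\text{and}\qquad\dFC\Exact(\psi,\theta)\ge\frac13 .\]
\item[(b)] If $\theta$ is irrational, with irrationality exponent $\varpi\in[2,\infty]$, then
\[\dFC\Exact(\psi,\theta)\ge\frac{1}{6-4/\varpi}.\]
This is at least $1/6$ for every $\theta$, and equals $1/4$ for almost every $\theta$.
\end{enumerate}
\end{theorem}

Combining this with a short argument for $\tau>2$, we remove from Theorem \ref{FW} the upper bound on $\tau$, the existence of the limit, and the restriction on the shift.

\begin{theorem}\label{all}
Let $\theta\in\R$, and let $\psi$ be positive and nonincreasing with $q^2\psi(q)\to0$. Then $\dFC\Exact(\psi,\theta)>0$ if and only if $\tau<\infty$. In particular, $\Exact(\psi,\theta)$ contains normal numbers whenever $\tau<\infty$.
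\end{theorem}

\begin{remark}
It is natural to expect that $\dF\Exact(\psi,\theta)=1$ when $\tau=2$. We do not prove this. Our oscillatory estimates use only the size of the weights that occur, and we expect that going beyond $1/2$ in the divergent case will require arithmetic information about them.
\end{remark}

\section{Notation}
We put $e(x)=e^{2\pi ix}$, $\hat\mu(\xi)=\int e(-\xi x)\,d\mu(x)$ and $\T=\R/\Z$. Vectors carry the supremum norm, and $\|\cdot\|$ is the distance to the nearest integer point. For a signed measure $\lambda$ on $\T$ and $0<a<1$, let
\[\|\lambda\|_{(a)}=\sup_{n\in\Z}\,(1+|n|)^a|\hat\lambda(n)| .\]
Multiplication by a smooth function is bounded in this norm. If $\|\lambda\|_{(a)}<\infty$ and $\chi\in C_c^\infty(\R)$, then the product of $\chi$ with the periodic extension of $\lambda$ has Fourier transform $\sum_n\hat\lambda(n)\hat\chi(\xi-n)=O(|\xi|^{-a})$. As $\Exact(\psi,\theta)$ is $1$-periodic, we may therefore work on $\T$ when convenient.

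In place of finite continued fractions we use the semigroup $\cG$ of matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$ with nonnegative entries such that $y\mapsto\gamma y=(ay+b)/(cy+d)$ maps $[1,2]$ into itself. The \textbf{height} of $\gamma$ is $H(\gamma)=c+d$. On $[1,2]$ we have $H(\gamma)\le cy+d\le2H(\gamma)$, and
\[\tfrac12H(\gamma)^{-2}\le|\gamma[1,2]|\le H(\gamma)^{-2},\qquad H(\gamma)H(\delta)\le H(\gamma\delta)\le2H(\gamma)H(\delta).\]
By the Stern--Brocot construction, $\gamma\mapsto\gamma(1)$ is a bijection from $\cG$ to the rationals in $[1,2)$, and $H(\gamma)$ is the reduced denominator of $\gamma(1)$. An element of $\cG$ is also determined by its bottom row.

We will twice use the following consequence of Pick's theorem.
\begin{itemize}
\item[(P)] If $n$ points of a translate of $\Z^2$ are not collinear and lie in a convex set of area $A$, then $n\le6A$.
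\end{itemize}

\section{Outline}
Sections \ref{sec:enc}--\ref{sec:rel} prove Theorem \ref{main}. As in \cite{FW2}, numbers are generated by long runs of bounded steps, separated by rare exceptional steps that produce the exact approximations. Section \ref{sec:enc} shows that suitable steps exist for every shift. The permitted steps depend on the past, so the measure is not self-similar. In Section \ref{sec:meas} we make this dependence smooth, which reduces the Fourier transform to certain model sums. The proof of the reduction is deferred to Section \ref{sec:rel}.

Section \ref{sec:osc} gives two estimates for model sums. The first is pointwise and yields all our bounds for $\dFC$. The second shows, for rational $\theta$, that the Fourier coefficients appreciably larger than $|n|^{-1/4}$ are absolutely summable. In Section \ref{sec:end} we cancel those coefficients by adding further measures carried by $\Exact(\psi,\theta)$. Section \ref{sec:large} treats $\tau>2$ and proves Theorem \ref{all}.

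\section{Encoding exact-order numbers}\label{sec:enc}
We first select scales near which $\psi$ is well behaved. A similar selection is made in \cite{HLW}.

\begin{lemma}\label{scales}
If $\tau<\infty$, there is an unbounded sequence of integers $Q$, called \textbf{regular scales}, along which $\psi(Q)=Q^{-\tau+o(1)}$ and
\[\psi(q)\le\Psi(q):=\psi(Q)\max\{(Q/q)^{\tau+1},(Q/q)^2\}\quad\text{for all }q .\]
\end{lemma}
\begin{proof}
Given $0<t<1$, take a large $Q'$ with $\psi(Q')\ge Q'^{-\tau-t}$. Let $Q''$ maximize $q^2\psi(q)$ over $q\ge Q'$. Since $\tau\ge2$, we have $\psi(Q'')\ge Q''^{-\tau-t}$. Let $Q$ maximize $q^{\tau+1}\psi(q)$ over $q\le Q''$. Then $Q^{\tau+1}\psi(Q)\ge Q''^{1-t}$, so $Q$ is large and $\psi(Q)\ge Q^{-\tau-t}$. The bound $\psi(q)\le\Psi(q)$ is immediate for $q\le Q''$. For $q>Q''$ it follows from $q^2\psi(q)\le Q''^2\psi(Q'')\le Q^2\psi(Q)$. Now let $t\to0$.
\end{proof}

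From here until the end of Section \ref{sec:rel} we assume $\tau=2$. Fix a rational \textbf{offset} $r$, with $r=0$ if $\theta$ is irrational. Nonzero offsets are needed only in Section \ref{sec:end}. For $\gamma\in\cG$ put
\[I(\gamma)=r+\gamma[1,2],\qquad s(\gamma)=\gamma^{-1}\{(p+\theta-rq,\;q):p,q\in\Z\},\]
where matrices act on column vectors. We call the grid $s(\gamma)$ the \textbf{state} of $\gamma$. Note that $s(\gamma\delta)=\delta^{-1}s(\gamma)$. If $(p+\theta-rq,q)=\gamma(u,v)$ and $x=r+\gamma y$, then
\begin{equation}\label{coords}
q=cu+dv,\qquad qx-p-\theta=\frac{vy-u}{cy+d}.
\end{equation}
We say that $\gamma$ is \textbf{$\sigma$-safe} if every nonzero point of $s(\gamma)$ has norm at least $\sigma$. We fix $\sigma$ and a space $\cX$ of states as follows.
\begin{itemize}
\item If $\theta$ is rational, let $m$ be a common denominator of $\theta$ and $r$. Each state is a subset of $m^{-1}\Z^2$ invariant under $m\Z^2$. So the states form a finite set $\cX$, which we give the discrete metric. We take $\sigma=1/(3m)$, and then every $\gamma$ is $3\sigma$-safe.
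\item If $\theta$ is irrational, we identify $s(\gamma)$ with the point $(d\theta,-c\theta)$ of $\cX=\T^2$. Then $\gamma$ is $\sigma$-safe exactly when $\|s(\gamma)\|\ge\sigma$. We take $\sigma\le\|\theta\|$ small enough for Lemma \ref{count}.
\end{itemize}
``Safe'' will mean $\sigma$-safe. The identity matrix is safe in both cases. The next lemma is a form of the correspondence between inhomogeneous approximation and orbits of grids \cite{Kl}.

\begin{lemma}\label{safe}
Let $\gamma$ be $\sigma'$-safe, let $H=H(\gamma)$, let $1\le q\le\sigma'H/4$, and put $z=(p+\theta)/q$. Then for all $x,x_0\in I(\gamma)$,
\[|qx-p-\theta|\ge\frac{\sigma'}{8H}\qquad\text{and}\qquad|x_0-z|\le3|x-z| .\]
\end{lemma}
\begin{proof}
Write $E=|qx-p-\theta|$. From \eqref{coords} and $q=v(cy+d)-c(vy-u)$ we obtain $|v|\le q/H+HE$ and $|u|\le2|v|+2HE$. Thus, for any $q\ge1$,
\begin{equation}\label{norm}
|(u,v)|\le2q/H+4HE .
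\end{equation}
This gives the first claim. It follows that $|x-z|\ge\frac12H^{-2}\ge\frac12|I(\gamma)|$, which gives the second.
\end{proof}

For large $D$, list the $\delta\in\cG$ with $D\le H(\delta)\le2D$ in increasing order of $\delta(1)$, and keep every fifth one. This defines the \textbf{alphabet} $\cA(D)$. The points $\delta(1)$ that remain are at least $\frac54D^{-2}$ apart, so the intervals $\delta[1,2]$, $\delta\in\cA(D)$, are disjoint.

\begin{lemma}\label{count}
There is an absolute constant $c_0>0$ such that the following hold for every interval $J\subset[1,2]$ with $|J|\ge D^{-1/3}$.
\begin{enumerate}
\item[(a)] If $D$ is large, at least $2c_0|J|D^2$ letters $\delta\in\cA(D)$ satisfy $\delta[1,2]\subset J$.
\item[(b)] If $\sigma$ is small, $D$ is large in terms of $\sigma$, and $s\in\T^2$ has $\|s\|\ge\sigma/2$, then at least $c_0|J|D^2$ of these letters satisfy $\|\delta^{-1}s\|\ge3\sigma$.
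\end{enumerate}
\end{lemma}
\begin{proof}
An interval of length $\ell$ contains $\phi(h)\ell+O(d(h))$ reduced fractions with denominator $h$. Summing over $D\le h\le2D$ gives (a).

Suppose that $\delta[1,2]\subset J$ and that $(u,v)=\delta(u',v')\in\Z^2+s$ with $|(u',v')|<3\sigma$. Then
\[|v|\le6\sigma D,\qquad|v\,\delta(1)-u|=|v'-u'|/H(\delta)\le6\sigma/D .\]
Since $|(u,v)|\ge\sigma/2$, we must have $|v|\ge\sigma/5$. For each $v$ there are $O(1+|v||J|)$ possible values of $u$, and each $(u,v)$ accounts for $O(1+\sigma D/|v|)$ letters. The sum over $v$ is $O(\sigma^2|J|D^2+D\log D)$, with an absolute constant. This proves (b).
\end{proof}

We now produce the exceptional letters. It will be important that a single letter serves all nearby matrices. For a regular scale $Q$, put
\[\eta=(Q^2\psi(Q))^{1/20},\]
so that $\eta\to0$ and $\eta^{-1}=Q^{o(1)}$.

\begin{lemma}\label{insert}
Let $Q$ be a sufficiently large regular scale, and let $\gamma$ be safe with $\eta^3Q\le H(\gamma)\le\eta^2Q$. There is a letter $\delta\in\cA(\eta^{-100})$ with the following property. Suppose the bottom row of $\tilde\gamma\in\cG$ is within $\eta^{1000}Q$ of that of $\gamma$, and $s(\tilde\gamma)$ is within $\eta^{1000}$ of $s(\gamma)$. Then $\tilde\gamma\delta$ is safe, and every $x\in I(\tilde\gamma\delta)$ satisfies
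\begin{enumerate}
\item[(i)] $|x-(p+\theta)/q|\le\psi(Q)$ for some pair with $Q/2\le q\le Q$;
\item[(ii)] $|x-(p+\theta)/q|\ge(1-5\eta)\Psi(q)$ for all pairs with $\eta^4Q\le q\le\sigma H(\tilde\gamma\delta)/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $H=H(\gamma)$, $z=(p+\theta)/q$ and $z'=(p'+\theta)/q'$.

\emph{Step 1: the approximant.} Let $a_0/b_0=r+\gamma(3/2)$ in lowest terms, so that $b_0\asymp_rH$. The form $t(p,q)=b_0(p+\theta)-a_0q$ takes each value in $b_0\theta+\Z$, and does so for all $q$ in one residue class modulo $b_0$. We can therefore choose $(p,q)$ so that $t=t(p,q)$ satisfies
\[\tfrac12\le|t|\le1,\qquad(1-\eta)Q\le q\le(1-\eta/2)Q .\]
Then $z-a_0/b_0=t/(b_0q)=o(H^{-2})$. So $z$ lies in $I(\gamma)$, at distance $\gtrsim H^{-2}$ from its endpoints.

We claim that
\begin{equation}\label{isolated}
|z-z'|\ge\tfrac12Q^{-2}\quad\text{whenever }1\le q'\le q\text{ and }(p',q')\ne(p,q).
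\end{equation}
Indeed, $z'-z=(t'/q'-t/q)/b_0$, where $t'=t(p',q')\in t+\Z$. By symmetry assume $t>0$. If $t'\ne t$, then $t'\le0$ or $t'\ge t+1$, and $|z-z'|\ge1/(2b_0q)$. If $t'=t$, then $q'\le q-b_0$ and $|z-z'|\ge1/(2q^2)$.

\emph{Step 2: the side of approach.} Let $\mathcal P$ be the set of pairs with $q'\ge1$ and $|z'-z|\le3\psi(Q)$. By \eqref{isolated}, its only member with $q'\le q$ is $(p,q)$. Let $Y_0$ be the least $Y$ for which the members with $q'\le Y$ are not collinear. Along a line, $z'$ is a monotone function of $q'>0$. Hence the points $z'$ arising from members with $q'<Y_0$ all lie in one closed half-line ending at $z$. Let $J\subset I(\gamma)$ be the interval on the other side of $z$ given by
\[(1-\eta)\psi(Q)\le|x-z|\le(1-\eta/2)\psi(Q).\]
For $x\in J$ and $q'\ge\eta^4Q/2$, the inequality
\begin{equation}\label{margin}
|x-z'|\ge(1-4\eta)\Psi(q')
\end{equation}
now holds in each of the following cases.
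\begin{itemize}
\item The pair is in $\mathcal P$ and $q'<Y_0$. Here $|x-z'|\ge(1-\eta)\psi(Q)\ge(1-\eta)^4\Psi(q')$.
\item The pair is not in $\mathcal P$ and $q'>q$. Here $|x-z'|\ge2\psi(Q)\ge\Psi(q')$.
\item The pair is not in $\mathcal P$ and $q'\le q$. Here $|x-z'|\ge\frac14Q^{-2}\ge8\eta^8Q^{-2}\ge\Psi(q')$, by \eqref{isolated}.
\end{itemize}

\emph{Step 3: the letter.} By (P), for $Y\ge Y_0$ the set $\mathcal P$ has at most $18\psi(Q)Y^2$ members with $q'\le Y$. Consider the intervals $\{|x-z'|<3\Psi(q')\}$ attached to the members with $Y_0\le q'\le\eta^{-100}Q$. Summing dyadically, their total length is $O(\eta^{20}\log(1/\eta)\psi(Q))=o(|J|)$.

The interval $\gamma^{-1}(J-r)$ has length at least $\eta^{27}/2$. By Lemma \ref{count}, the intervals $I(\gamma\delta)\subset J$ for which $\delta\in\cA(\eta^{-100})$ and $\gamma\delta$ is $3\sigma$-safe have total length $\gtrsim|J|$. So one of them contains a point $x_0$ outside all the intervals just considered. Fix this $\delta$. By Step 2 and the second claim of Lemma \ref{safe}, inequality \eqref{margin} holds throughout $I(\gamma\delta)$ for all pairs with $\eta^4Q/2\le q'\le3\sigma H(\gamma\delta)/4$.

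\emph{Step 4: nearby matrices.} The grid $s(\tilde\gamma)$ is a translate of $s(\gamma)$ by a vector of norm at most $\eta^{1000}$, which is zero if $\theta$ is rational. The entries of $\delta$ are $O(\eta^{-100})$, so $\tilde\gamma\delta$ is safe. The translation matches each point $(u,v)\in s(\gamma)$ with a point of $s(\tilde\gamma)$, and hence each integer pair $(p',q')$ with a pair $(\tilde p,\tilde q)$. Let $y\in\delta[1,2]$, $x=r+\gamma y$ and $\tilde x=r+\tilde\gamma y$. When $|(u,v)|\lesssim\eta^{-100}$, formula \eqref{coords} gives
\begin{equation}\label{perturb}
\tilde q=q'+O(\eta^{800}Q),\qquad\tilde q\tilde x-\tilde p-\theta=q'x-p'-\theta+O(\eta^{800}/Q).
\end{equation}
By \eqref{norm}, this applies to the pair from Step 1. Since $q\psi(Q)\asymp\eta^{20}/Q$, we obtain (i). It also applies to any pair $(\tilde p,\tilde q)$ violating (ii) at $\tilde x$. Such a pair has $\tilde q\ge\eta^4Q$ and $\tilde q\,\Psi(\tilde q)\ge\eta^{120}/Q$. By \eqref{perturb}, the matching pair would lie in the range of Step 3 and satisfy $|x-z'|\le(1-5\eta+O(\eta^2))\Psi(q')$. This contradicts \eqref{margin}.
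\end{proof}

\section{Construction of the measure}\label{sec:meas}
Fix a small $\epsilon>0$. Choose $D$ large enough for Lemma \ref{count}, and so that $16/c_0\le D^\epsilon$. For rational $\theta$ we need only part (a) of that lemma, so $D$ can be taken independent of $r$. The letters of $\cA(D)$ are called \textbf{typical}.

If $\theta$ is rational, put $w_\delta(s)=1/\#\cA(D)$. Otherwise choose smooth functions $\chi_0,\chi_1:\T^2\to[0,1]$. We require $\chi_0=0$ for $\|s\|\le2\sigma/3$ and $\chi_0=1$ for $\|s\|\ge\sigma$, and we require $\chi_1=0$ for $\|s\|\le\sigma$ and $\chi_1=1$ for $\|s\|\ge3\sigma$. Put
\[w_\delta(s)=\chi_0(s)\frac{\chi_1(\delta^{-1}s)}{\sum_{\delta'\in\cA(D)}\chi_1(\delta'^{-1}s)}+\frac{1-\chi_0(s)}{\#\cA(D)}.\]
By Lemma \ref{count}, in both cases the $w_\delta$ are smooth, sum to $1$, and are at most $c_0^{-1}D^{-2}$. If $\gamma$ is safe and $w_\delta(s(\gamma))>0$, then $\gamma\delta$ is safe.

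Next choose large regular scales $Q_k$, with associated numbers $\eta_k$, such that
\[\eta_1\le\frac1{16D},\qquad\eta_{k+1}\le\frac{\eta_k}2,\qquad Q_{k+1}\ge Q_k^2,\qquad\eta_{k+1}^3Q_{k+1}>\eta_k^{-100}Q_k .\]
Let $0\le\varphi_k\le1$ be smooth, supported in the \textbf{zone} $[\eta_k^3Q_k,\eta_k^2Q_k]$ and equal to $1$ on $[2\eta_k^3Q_k,\frac12\eta_k^2Q_k]$, with $n$th derivative $O_n((\eta_k^3Q_k)^{-n})$. Let $\{\rho_{k,j}\}_j$ be a smooth partition of unity on $\R^2\times\cX$. We take the supports to have bounded overlap and diameter at most $\eta_k^{1000}$, and the $n$th derivatives to be $O_n(\eta_k^{-1000n})$.

If $\supp\rho_{k,j}$ contains $(c/Q_k,d/Q_k,s(\gamma))$ for some safe $\gamma$ with height in the $k$th zone, let $\delta_{k,j}$ be the letter given by Lemma \ref{insert} for one such $\gamma$. Otherwise let $\delta_{k,j}\in\cA(\eta_k^{-100})$ be arbitrary. These are the \textbf{exceptional letters of stage $k$}. For $\zeta=(c,d,s)\in\R^2\times\cX$, define
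\[W_\delta(\zeta)=\begin{cases}\bigl(1-\sum_k\varphi_k(c+d)\bigr)\,w_\delta(s),&\delta\text{ typical},\\[3pt]
\varphi_k(c+d)\sum_{j:\,\delta_{k,j}=\delta}\rho_{k,j}(c/Q_k,d/Q_k,s),&\delta\text{ exceptional of stage }k.\end{cases}\]
Then $\sum_\delta W_\delta=1$. Write $\zeta\delta=((c,d)\delta,\delta^{-1}s)$, and for $\gamma\in\cG$ write $\zeta(\gamma)=(c,d,s(\gamma))$. Thus $\zeta(\gamma\delta)=\zeta(\gamma)\delta$.

For a word $\bw=(\delta_1,\dots,\delta_n)$, whose product we also denote by $\bw$, set
\[P_\bw(\zeta)=\prod_{i=1}^nW_{\delta_i}(\zeta\delta_1\cdots\delta_{i-1}).\]
These numbers define a probability measure on infinite words. Let $\beta_\zeta$ be the distribution of the point $\bigcap_n\delta_1\cdots\delta_n[1,2]$. We call the $\beta_\zeta$ \textbf{relative measures}, and we let $\mu$ be the translate of $\beta_{\zeta(\mathrm{id})}$ by $r$.

\begin{proposition}\label{support}
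The closed support of $\mu$ is contained in $\Exact(\psi,\theta)$.
\end{proposition}
\begin{proof}
Only finitely many letters are possible at each step. So each $x\in\supp\mu$ lies in $\bigcap I(\gamma_n)$ for some path $\gamma_0=\mathrm{id}$, $\gamma_n=\gamma_{n-1}\delta_n$, all of whose steps have positive weight. By induction, every $\gamma_n$ is safe. A typical step multiplies the height by at most $4D$, and so cannot jump over the interval where $\varphi_k=1$. A step of stage $k$ ends between the $k$th and $(k+1)$st zones. Hence the path contains one letter of every stage. Lemma \ref{insert}(i) and the monotonicity of $\psi$ now show that $x\in E(\psi,\theta)$.

Every large $q$ satisfies $\sigma H(\gamma_{n-1})/4<q\le\sigma H(\gamma_n)/4$ for some $n$. If $\delta_n$ is typical, Lemma \ref{safe} gives
\[\Bigl|x-\frac{p+\theta}q\Bigr|\ge\frac{\sigma^2}{128Dq^2}\ge\psi(q).\]
If $\delta_n$ belongs to stage $k$, then $q\ge\eta_k^4Q_k$, and Lemma \ref{insert}(ii) gives the lower bound $(1-5\eta_k)\psi(q)$. Since $\eta_k\to0$, the point $x$ lies in no $E(c\psi,\theta)$ with $c<1$.
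\end{proof}

\begin{definition}
Let $1\le T\le R^{1/2}$ and $K=R/T^2$. A \textbf{model sum of height $T$} is a function of $\xi\in[R,2R]$ of the form
\[S(\xi)=T^{-2}\sum_{\substack{\gamma\in\cG\\T\le H(\gamma)<2T}}\alpha_\gamma\int_1^2e(-\xi\,\gamma y)\,B(y,s(\gamma))\,dy,\]
where $|\alpha_\gamma|\le1$ and $|B|\le1$. For irrational $\theta$ we also require $B$ to be $C^1$ in $s$, with $|\nabla_sB|\le K^{1/2}$.
\end{definition}

\begin{proposition}\label{decomp}
Let $R$ be large and $R^{1/10}\le T_0\le R^{2/5}$. There are model sums $S_j$ with heights in $[T_0,T_0R^\epsilon]$, exponents $i_j\in\{0,1\}$, and constants with $\sum_j|C_j|\lesssim R^{7\epsilon}$, such that
\[\hat\mu(\xi)=e(-r\xi)\sum_jC_j\,(\xi/R)^{i_j}S_j(\xi)+O(R^{-1})\qquad(R\le\xi\le2R).\]
The statement holds uniformly if any number of initial stages, or all stages, are omitted from the construction.
\end{proposition}

\section{The oscillation argument}\label{sec:osc}
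Let $\Omega=\{\omega\in[0,\infty)^2:1\le\omega_1+\omega_2\le2\}$. Fix a small neighbourhood $\Omega'$ of $\Omega$ on which $\omega_1y+\omega_2\asymp1$ for $y\in[1,2]$. For irrational $\theta$, put $\iota=1/(\varpi-1)\in[0,1]$.

We use H\"ormander's form \cite{H} of the Carleson--Sj\"olin theorem. Let $A\in C_c^\infty(\R^2\times\R)$, and let $\Phi(\omega,y)$ be smooth and real, with $\det(\nabla_\omega\Phi_y,\nabla_\omega\Phi_{yy})\ne0$ on $\supp A$. Then for $p>4$ and $N\ge1$,
\begin{equation}\label{horm}
\Bigl\|\int e(-N\Phi(\omega,y))A(\omega,y)f(y)\,dy\Bigr\|_{L^p(d\omega)}\lesssim N^{-2/p}\|f\|_\infty .
\end{equation}

\begin{lemma}\label{pointwise}
Every model sum satisfies
\[|S(\xi)|\lesssim R^\epsilon\begin{cases}(T^{-2}+K^{-2})^{1/4},&\theta\text{ rational},\\(KT^{-2}+K^{-1-\iota})^{1/4},&\theta\text{ irrational}.\end{cases}\]
\end{lemma}
\begin{proof}
With $\omega_\gamma=(c,d)/T\in\Omega$ we have $\gamma y-\gamma(1)=T^{-2}\Phi(\omega_\gamma,y)$, where
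\[\Phi(\omega,y)=\frac{y-1}{(\omega_1+\omega_2)(\omega_1y+\omega_2)} .\]
Since $\Phi_y=(\omega_1y+\omega_2)^{-2}$, the determinant above has modulus $4(\omega_1y+\omega_2)^{-6}\ne0$. Put
\[G(\omega,s)=\int_1^2e(-\xi T^{-2}\Phi(\omega,y))\,B(y,s)\,dy .\]
For $p>4$, H\"older's inequality gives $|S(\xi)|^p\lesssim T^{-2}\sum_\gamma|G(\omega_\gamma,s(\gamma))|^p$.

Suppose that $\theta$ is irrational. Cover $\Omega\times\T^2$ by nonoverlapping boxes in $\Omega'\times\T^2$, with sides $\asymp K^{-1}$ in $\omega$ and $\asymp K^{-1/2}$ in $s$. As $p>4$, the four-dimensional Sobolev inequality on each box gives
\[\sum_{\text{boxes}}\sup|G|^p\lesssim K^3\int_{\T^2}\int_{\Omega'}\Bigl(|G|^p+|K^{-1}\nabla_\omega G|^p+|K^{-1/2}\nabla_sG|^p\Bigr)d\omega\,ds\lesssim K .\]
In the last step we applied \eqref{horm} to each term, for each $s$, with $N=\xi T^{-2}\asymp K$.

Distinct integers $c,c'$ with $\|(c-c')\theta\|\lesssim K^{-1/2}$ differ by $\gtrsim K^{\iota/2-\epsilon}$, by the definition of $\varpi$. The same applies to $d$. So a box contains $O(1+T^2K^{-2-\iota+2\epsilon})$ of the points $(\omega_\gamma,s(\gamma))$. Therefore $|S(\xi)|^p\lesssim KT^{-2}+K^{-1-\iota+2\epsilon}$, and we take $p$ close to $4$.

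If $\theta$ is rational, we treat the finitely many states separately and use boxes in $\omega$ only. The sum of the suprema is then $O(1)$, and each box contains $O(1+T^2K^{-2})$ points.
\end{proof}

For rational shifts we can do better by testing many frequencies at once, as in the Hal\'asz--Montgomery treatment of large values \cite{M}.

\begin{lemma}\label{large}
Let $\theta$ be rational. For every model sum and all complex numbers $a_n$, $R\le n<2R$,
\[\Bigl|\sum_na_nS(n)\Bigr|^2\lesssim\bigl(T^{-2}+T^2R^{-1/2}\bigr)\sum_n|a_n|^2+R^{-1/2+\epsilon}\Bigl(\sum_n|a_n|\Bigr)^2 .\]
\end{lemma}
\begin{proof}
After splitting according to the state, we may assume that $B$ depends only on $y$. Let $g(x)=\sum a_ne(-nx)$, and let $\chi\ge1_{[1,2]}$ be smooth and supported in $[1/2,3]$. By the Cauchy--Schwarz inequality in $y$,
\[\Bigl|\sum_na_nS(n)\Bigr|^2\le T^{-4}\sum_{\gamma,\gamma'}|\mathcal I(\gamma,\gamma')|,\qquad\mathcal I(\gamma,\gamma')=\int g(\gamma y)\,\overline{g(\gamma'y)}\,\chi(y)\,dy .\]
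The points $\gamma(1)$ are $(2T)^{-2}$-separated, so the intervals $\gamma[1/2,3]$ have bounded overlap. Hence the terms with $\gamma=\gamma'$ contribute $O(T^{-2}\sum|a_n|^2)$.

For $\gamma\ne\gamma'$, write $\gamma\gamma'^{-1}=\left(\begin{smallmatrix}A&*\\\Delta&E\end{smallmatrix}\right)$. Here $\Delta=cd'-c'd$ satisfies $0<|\Delta|\le4T^2$, and $AE\equiv1\pmod\Delta$. Substitute
\[w=\Delta\cdot\gamma'y+E=\frac{cy+d}{c'y+d'}\in[1/12,12].\]
Then
\[\gamma y=\frac A\Delta-\frac1{\Delta w},\qquad\gamma'y=\frac{w-E}\Delta,\qquad\frac{dw}{dy}=\frac\Delta{(c'y+d')^2}.\]
Put $h=|\Delta|/T^2$. The measure $\chi(y)\,dy$ becomes $\chi_{\gamma,\gamma'}(w)\,dw$, where $\chi_{\gamma,\gamma'}$ is supported in an interval of length $O(h)$ and has $j$th derivative $O(h^{-1-j})$ for $j\le2$. Thus $|\hat\chi_{\gamma,\gamma'}(t)|\lesssim(1+h|t|)^{-2}$. Fourier inversion gives
\[\mathcal I(\gamma,\gamma')=\int\hat\chi_{\gamma,\gamma'}(t)\,Z_{\Delta,t}(A,E)\,dt,\]
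where
\[Z_{\Delta,t}(A,E)=\sum_{n,m}a_n\overline{a_m}\;e\Bigl(-\frac{nA+mE}\Delta\Bigr)\int_{1/12}^{12}e\Bigl(\frac{n/w+mw}\Delta+tw\Bigr)dw .\]
The inner integral does not depend on $(A,E)$. By van der Corput's second derivative test it is $O((|\Delta|/R)^{1/2})$, uniformly in $t$. Plancherel's identity on $(\Z/\Delta\Z)^2$ therefore yields
\begin{equation}\label{planch}
\sum_{A,E\bmod\Delta}|Z_{\Delta,t}(A,E)|^2\lesssim\frac{|\Delta|^3}R\,V_\Delta^2,\qquad V_\Delta:=\sum_{n\equiv m\bmod\Delta}|a_n||a_m| .
\end{equation}

Fix $\Delta$. At most $|\Delta|$ classes $(A,E)$ occur, since $AE\equiv1$. We claim that each comes from $O(T^2/|\Delta|)$ pairs $(\gamma,\gamma')$. Setting $y=1$ gives $\Delta\gamma'(1)+E\in(1/2,2)$. So $|E|\lesssim|\Delta|$, and the class of $E$ leaves $O(1)$ choices for $E$. Given $E$, the point $\gamma'(1)$ lies in an interval of length $3/(2|\Delta|)$, which leaves $O(T^2/|\Delta|)$ choices for $\gamma'$. Finally, $\gamma$ is determined by its bottom row $(\Delta,E)\gamma'$.

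By the claim, the Cauchy--Schwarz inequality and \eqref{planch}, the pairs with a given $\Delta$ satisfy
\[\sum|\mathcal I(\gamma,\gamma')|\lesssim\frac1h\cdot\frac{T^2}{|\Delta|}\cdot|\Delta|^{1/2}\cdot\frac{|\Delta|^{3/2}}{R^{1/2}}V_\Delta=T^4R^{-1/2}V_\Delta .\]
The divisor bound gives $\sum_{0<|\Delta|\le4T^2}V_\Delta\lesssim T^2\sum|a_n|^2+R^\epsilon(\sum|a_n|)^2$, which completes the proof.
\end{proof}

\section{Completing the argument}\label{sec:end}
\begin{proof}[Proof of the bounds for $\dFC$ in Theorem \ref{main}]
Apply Proposition \ref{decomp} and Lemma \ref{pointwise}. For rational $\theta$ take $T_0=R^{1/3}$, which gives $|\hat\mu(\xi)|\lesssim|\xi|^{-1/6+O(\epsilon)}$. For irrational $\theta$ take $T_0=R^{(2+\iota)/(6+2\iota)}$. Then $K=R^{1/(3+\iota)}$ up to a factor $R^{O(\epsilon)}$, and
\[|\hat\mu(\xi)|\lesssim|\xi|^{-\frac{1+\iota}{4(3+\iota)}+O(\epsilon)}.\]
Since $(1+\iota)/(6+2\iota)=1/(6-4/\varpi)$ and $\epsilon$ is arbitrary, Proposition \ref{support} gives the result.
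\end{proof}

It remains to prove that $\dF\Exact(\psi,\theta)\ge1/2$ for rational $\theta$. Fix $0<a<1/4$, and for a measure $\lambda$ on $\T$ define
\[\mathcal N(\lambda)=\sum_{n\ne0}\bigl(|\hat\lambda(n)|-|n|^{-a}\bigr)_+ .\]

\begin{lemma}\label{approx}
Let $\theta$ be rational. There are probability measures $\mu_m$ on $\T$, carried by $\Exact(\psi,\theta)$, such that $\mathcal N(\mu_m)\to0$ and $\hat\mu_m(n)\to0$ for each $n\ne0$.
\end{lemma}
\begin{proof}
Proposition \ref{decomp} with $T_0=R^{1/8}$ and Lemma \ref{large} give
\[\Bigl|\sum_{R\le n<2R}a_n\hat\mu(n)\Bigr|\lesssim R^{O(\epsilon)}\Bigl(R^{-1/8}\Bigl(\sum|a_n|^2\Bigr)^{1/2}+R^{-1/4}\sum|a_n|\Bigr).\]
Let $\mathcal S$ be the set of $n\in[R,2R)$ with $|\hat\mu(n)|>n^{-a}$, and let $\Sigma=\sum_{n\in\mathcal S}|\hat\mu(n)|$. Then $\#\mathcal S\lesssim R^a\Sigma$. Take $a_n=|\hat\mu(n)|/\hat\mu(n)$ on $\mathcal S$ and $a_n=0$ elsewhere. We find
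\[\Sigma\lesssim R^{O(\epsilon)}\bigl(R^{a/2-1/8}\,\Sigma^{1/2}+R^{a-1/4}\,\Sigma\bigr).\]
If $\epsilon$ is small in terms of $a$, it follows that $\Sigma\lesssim R^{-(1/4-a)/2}$. So the series $\mathcal N(\mu)$ converges. For a fixed offset, the convergence is uniform in the number of stages omitted.

Let $\nu$ be the measure obtained with offset $0$ and all stages omitted, so that $\mathcal N(\nu)<\infty$. Write $\mu^r$ for the measure constructed with offset $r$. The typical weights do not depend on $r$. Hence, as more initial stages are omitted, $\mu^r$ tends weakly to the translate of $\nu$ by $r$, while remaining supported in $\Exact(\psi,\theta)$.

Given $m$, consider the offsets $r=i/m$, $0\le i<m$. Choose $n_0\ge m$ such that the terms with $|n|>n_0$ contribute at most $1/m$ to each $\mathcal N(\mu^r)$, however many stages are omitted. Then omit so many stages that
\[|\widehat{\mu^r}(n)-e(-rn)\hat\nu(n)|\le\frac1{mn_0}\qquad(|n|\le n_0).\]
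Let $\mu_m$ be the average of these $m$ measures, projected to $\T$. The average of $e(-rn)$ vanishes unless $m\mid n$. So $|\hat\mu_m(n)|\le1/m$ for $0<|n|<m$. Using convexity for $|n|>n_0$, we also get
\[\mathcal N(\mu_m)\le\frac3m+\sum_{|n|\ge m}\bigl(|\hat\nu(n)|-|n|^{-a}\bigr)_+\longrightarrow0 .\qedhere\]
\end{proof}

\begin{proof}[Proof of the bound for $\dF$ in Theorem \ref{main}(a)]
Let $0<b<a$. Define a real continuous function $g_m$ of mean zero by letting $\hat g_m(n)$, $n\neq 0$, have the argument of $\hat\mu_m(n)$ and the modulus $(|\hat\mu_m(n)|-|n|^{-a})_+$. Write
\[\mu_m=(1+g_m)\,dx+\lambda_m .\]
Then $\|g_m\|_\infty\le\mathcal N(\mu_m)\to0$. Also $\hat\lambda_m(0)=0$, while $|\hat\lambda_m(n)|\le|n|^{-a}$ and $\hat\lambda_m(n)\to0$ for $n\ne0$. So $\|\lambda_m\|_{(b)}\to0$.

Put $F_0=1$. Given a continuous $F_i>0$, choose a smooth $P_i$ with $F_i/3\le P_i\le F_i/2$. Then choose $m_i$ so that $\|g_{m_i}\|_\infty\le1/2$ and $\|P_i\lambda_{m_i}\|_{(b)}\le2^{-i}$. Set
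\[F_{i+1}=F_i-P_i(1+g_{m_i}).\]
We have $F_i/4\le F_{i+1}\le5F_i/6$, so the process continues and $F_i\to0$ uniformly. Moreover,
\[\sum_{i<j}P_i\,\mu_{m_i}=(1-F_j)\,dx+\sum_{i<j}P_i\,\lambda_{m_i}.\]
These positive measures increase with $j$ and have mass at most $3$. They therefore converge in total variation to a nonzero measure $\mu^*$ carried by $\Exact(\psi,\theta)$. The identity shows that $|\widehat{\mu^*}(n)|\le2|n|^{-b}$ for $n\ne0$. As $b$ can be arbitrarily close to $1/4$, the Fourier dimension is at least $1/2$.
\end{proof}

\section{Decomposition of the relative measures}\label{sec:rel}
We now prove Proposition \ref{decomp}. None of the estimates below is worsened by omitting stages. For $Y>1$, let $\cW(Y)$ be the set of words of height at least $Y$ whose proper initial segments all have height less than $Y$. Then $\sum_{\bw\in\cW(Y)}P_\bw(\zeta)=1$. Call $\bw$ \textbf{active} at $\zeta$ if $\zeta\in\supp P_\bw$. Derivatives in $s$ are to be ignored when $\theta$ is rational.

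\begin{lemma}\label{words}
Let $1\le T\le R^{1/2}$, $1<Y\le R$, and $\zeta=(T\omega,s)$ with $\omega\in\Omega'$. The active words of $\cW(Y)$ have height at most $YR^{o(1)}$, and no point lies in more than $R^{o(1)}$ of their intervals $\bw[1,2]$. For these words, and multi-indices with $|\mathbf a|\le4$ and $|\mathbf b|\le1$,
\[|\partial_\omega^{\mathbf a}\partial_s^{\mathbf b}P_\bw(T\omega,s)|\lesssim R^{2\epsilon}Y^{|\mathbf b|-2}.\]
\end{lemma}
\begin{proof}
For an initial segment $\bw'$, the first two coordinates of $\zeta\bw'$ have sum $T(\omega_1\bw'(1)+\omega_2)H(\bw')\asymp TH(\bw')$. So only the stages with $Q_k\le R^2$ can be involved, and each contributes at most one letter to an active word. There are $O(\log\log R)$ such stages, and the product of their numbers $\eta_k^{-1}$ is $R^{o(1)}$. This gives the bound on the heights.

The words have length $O(\log R)$, so there are $R^{o(1)}$ ways to specify the positions and values of the exceptional letters. Two words of $\cW(Y)$ with the same specification first differ at a typical letter, and so have disjoint intervals. This gives the overlap bound.

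Suppose that $\bw$ has $n$ typical letters. Then $D^n\le H(\bw)\le(4D)^nR^{o(1)}$. By the choice of $D$, the product of all but at most five of the factors of $P_\bw$ is therefore
\[\lesssim(c_0^{-1}D^{-2})^n\le(16/c_0)^nH(\bw)^{-2}R^{o(1)}\le R^{\epsilon+o(1)}Y^{-2}.\]
It remains to differentiate a single factor $W_\delta(\zeta\bw')$. The entries of $\bw'$ are $O(H(\bw'))$. Outside the zones, $W_\delta$ does not depend on $(c,d)$. In the $k$th zone, a derivative in $\omega$ costs $O(\eta_k^{-1000}TH(\bw')/Q_k)\le R^{o(1)}$. In either case, a derivative in $s$ costs at most $H(\bw')R^{o(1)}\le YR^{o(1)}$. The product rule yields $O((\log R)^5)$ terms, and the estimate follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decomp}]
By construction,
\begin{equation}\label{split}
\hat\mu(\xi)=e(-r\xi)\sum_{\bw\in\cW(T_0)}P_\bw(\zeta(\mathrm{id}))\int e(-\xi\,\bw y)\,d\beta_{\zeta(\bw)}(y).
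\end{equation}
Merge the words with the same product $\gamma$, and split the heights into $O(\log R)$ dyadic ranges $[T,2T)$. By Lemma \ref{words}, applied at $\zeta(\mathrm{id})$, we have $T_0\le T\le T_0R^\epsilon$, and each $\gamma$ has weight $O(R^{3\epsilon}T^{-2})$. Fix one range and put $K=R/T^2$.

Let $u_\bw$ be the uniform probability density on $\bw[1,2]$. For $\zeta=(T\omega,s)$, define
\[f_Y=\sum_{\bw\in\cW(Y)}P_\bw(\zeta)\,u_\bw,\qquad h_Y(y)=\int_1^y(f_{2Y}-f_Y).\]
We claim that for $1<Y\le R/2$, $|\mathbf a|\le4$ and $|\mathbf b|\le1$,
\begin{equation}\label{fh}
|\partial_\omega^{\mathbf a}\partial_s^{\mathbf b}f_Y|\lesssim R^{3\epsilon}Y^{|\mathbf b|},\qquad|\partial_\omega^{\mathbf a}\partial_s^{\mathbf b}h_Y|\lesssim R^{3\epsilon}Y^{|\mathbf b|-2}.
\end{equation}
The first bound is immediate from Lemma \ref{words}. For the second, let $\bw^-\in\cW(Y)$ be the initial segment of $\bw\in\cW(2Y)$. Then
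\[h_Y(y)=\sum_{\bw\in\cW(2Y)}P_\bw(\zeta)\int_1^y(u_\bw-u_{\bw^-}).\]
Each integral has modulus at most $1$, and vanishes unless $\bw[1,2]$ lies within $Y^{-2}$ of $y$. By Lemma \ref{words}, only $R^{o(1)}$ active words have this property, and \eqref{fh} follows.

Let $Y_i=2^iK^{1/2}$, and let $Y_l$ be the member of this sequence in $(R/2,R]$. For $F\in C^1[1,2]$, telescoping and integration by parts give
\[\int F\,d\beta_\zeta=\int Ff_{Y_0}-\sum_{i<l}\int F'h_{Y_i}+O(R^{-2}\|F'\|_\infty).\]
Taking $F(y)=e(-\xi\,\gamma y)$, we obtain
\[\int e(-\xi\,\gamma y)\,d\beta_{\zeta(\gamma)}(y)=\int_1^2e(-\xi\,\gamma y)\Bigl(B_0+\frac\xi RB_1\Bigr)(y,\omega_\gamma,s(\gamma))\,dy+O(R^{-1}),\]
where
\[B_0=f_{Y_0},\qquad B_1=\frac{2\pi\sqrt{-1}\,K}{(\omega_1y+\omega_2)^2}\sum_{i<l}h_{Y_i}.\]
By \eqref{fh}, the derivatives $\partial_\omega^{\mathbf a}\partial_s^{\mathbf b}$ of both functions are $O(R^{3\epsilon}K^{|\mathbf b|/2})$.

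Multiply $B_0$ and $B_1$ by a smooth function of $\omega$ that is supported in $\Omega'$ and equal to $1$ on $\Omega$. Expand the results in Fourier series on $[-5,5]^2$. The coefficient of $e(j\cdot\omega/10)$ is a function of $(y,s)$ of size $O(R^{3\epsilon}(1+|j|)^{-4})$, and its $s$-gradient obeys the same bound multiplied by $K^{1/2}$. These bounds are summable over $j\in\Z^2$. Substitute into \eqref{split}, and absorb $e(j\cdot\omega_\gamma/10)$ and the normalized weight of $\gamma$ into $\alpha_\gamma$. This gives the required model sums.
\end{proof}

\section{Orders greater than two}\label{sec:large}
We finish by proving Theorem \ref{all}. If $\tau=\infty$, the set has Hausdorff dimension zero. If $\tau=2$, Theorem \ref{main} applies. So let $2<\tau<\infty$, and put $\kappa=\frac12\min\{1,\tau-2\}$, so that $q^2\psi(q)\le q^{-\kappa}$ for large $q$. We use Kaufman's construction \cite{K81}, as in \cite{FW1,HLW}. The additional ingredient is a power saving, valid for every shift, in the mass of the intervals that must be removed.

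Let $Q$ be a large regular scale. In this section we put $\eta=1/\log\log Q$, and we let $\mathcal Q$ be the set of primes in $[(1-\eta)Q,Q]$. Thus $\#\mathcal Q=Q^{1-o(1)}$. We keep the notation $z=(p+\theta)/q$ and $z'=(p'+\theta)/q'$.

Suppose that $q\in\mathcal Q$, that $q'=hq$ with $2\le h\le Q^{1/2}$, and that $|z'-z|\le2\psi(Q)$. With $l=p'-hp$ we have
\[z'-z=\frac{h-1}{hq}\Bigl(\frac l{h-1}-\theta\Bigr).\]
So $l/(h-1)$ is within $4Q\psi(Q)=o(1/Q)$ of $\theta$. At most one rational with denominator at most $Q^{1/2}$ is this close. Hence all such differences $z'-z$ are nonnegative, or all are nonpositive. Let $J=\pm[(1-\eta)\psi(Q),\psi(Q)]$, with the opposite sign. Let $f$ be a fixed smooth bump rescaled to a probability density on $J$, and define on $\T$
\[F(x)=\frac1{\#\mathcal Q}\sum_{q\in\mathcal Q}\frac1q\sum_{p=0}^{q-1}f\Bigl(x-\frac{p+\theta}q\Bigr),\qquad
U_Q(Y)=\bigcup_{Y\le q'<2Y}\bigcup_{p'}\bigl\{x:|x-z'|<(1-\eta)^{\tau+2}\psi(q')\bigr\}.\]

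\begin{lemma}\label{holes}
There is $c>0$, depending only on $\tau$, such that $\int_{U_Q(Y)}F\lesssim Y^{-c}$ for all $Y\ge Q^{1/12}$.
\end{lemma}
\begin{proof}
Fix $q\in\mathcal Q$. If $z+J$ meets the interval centred at $z'$, then the integers $j=qp'-q'p$ and $k=q'-q$ satisfy
\begin{equation}\label{jk}
|j-k\theta|=qq'|z'-z|\le L:=2QY(\psi(Q)+\psi(Y)).
\end{equation}

\emph{Case 1: $Y\le Q^{1+\kappa/4}$.} If $q\mid q'$, the choice of sign keeps $z+J$ at distance at least $(1-\eta)\psi(Q)\ge(1-\eta)^{\tau+2}\psi(q')$ from $z'$, so there is no intersection. If $q\nmid q'$, then $j\equiv-kp\pmod q$, so $p$ is determined modulo $q$ by the rational number $j/k$. It suffices to count these rationals.

When $Y\le Q^{1-\kappa/4}$, we use the fact that \eqref{jk} has $O(Y(1+L))$ solutions. The proportion of $p$ affected is then $O(Y/Q+Y^2\psi(Y))$. Otherwise we apply (P) to the parallelogram $|k|\le2\max(Q,Y)$, $|j-k\theta|\le L$, which contains the origin. It shows that there are $O(1+L\max(Q,Y))$ distinct rationals $j/k$. The proportion of $p$ affected is then
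\[O\bigl(Q^{-1}+L\max(1,Y/Q)\bigr)=O(Q^{-\kappa/2}).\]

\emph{Case 2: $Y>Q^{1+\kappa/4}$.} For each $q'$, there are $O(\gcd(q,q')+L)$ pairs $(p,p')$ with $0\le p<q$ satisfying \eqref{jk}. This makes $O(Y(1+L))$ intersections in all, each carrying mass $O(\psi(Y)/(\eta Q\psi(Q)))$. Here $L\lesssim QY\psi(Q)$ and $\psi(Y)\le\psi(Q)Q^2/Y^2$. So the total is $O(\eta^{-1}(Q/Y+Y^{-\kappa}))$.

In each case the bound is $O(Y^{-c})$ for a suitable $c>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
For $n\ne0$, only the primes $q\mid n$ contribute to $\hat F(n)$. Hence
\[|\hat F(n)|\le Q^{-1+o(1)}\,(1+\eta\psi(Q)|n|)^{-2}\log|n| .\]
With $a=1/(2\tau)$, it follows that $\|(F-1)\,dx\|_{(a)}\lesssim Q^{-1/3}$. We can therefore choose regular scales with $Q_1$ large and $Q_{k+1}\ge Q_k^2$, such that the corresponding functions $F_k$ and measures $\mu_k=F_1\cdots F_k\,dx$ satisfy
\[\|F_1\cdots F_{k-1}\|_\infty\le\log Q_k,\qquad\|\mu_k-\mu_{k-1}\|_{(a)}\le Q_k^{-1/4}.\]
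The weak limit $\mu$ is nonzero, has $\|\mu\|_{(a)}<\infty$, and is supported in $\bigcap\supp F_k\subset E(\psi,\theta)$.

A signed measure with $\|\lambda\|_{(a)}<\infty$ has no atoms. So for any arc $I$,
\begin{equation}\label{arc}
|\widehat{1_I\lambda}(n)|\lesssim\|\lambda\|_{(a)}\sum_{j\in\Z}\frac{(1+|n-j|)^{-a}}{1+|j|}\lesssim\|\lambda\|_{(a)}(1+|n|)^{-a/2}.
\end{equation}
For a power of two $Y$ with $Q_k^{1/12}\le Y<Q_{k+1}^{1/12}$, put $U(Y)=U_{Q_k}(Y)$. This is a union of $O(Y^2)$ open arcs. Lemma \ref{holes}, together with \eqref{arc} for $\lambda=\mu-\mu_k$ and $n=0$, gives
\[\mu(U(Y))\lesssim Y^{-c}\log Q_k+Y^2Q_{k+1}^{-1/4}\lesssim Y^{-c'}\]
for some $c'>0$. If $Y_0$ is large, the compact set $X=\supp\mu\setminus\bigcup_{Y\ge Y_0}U(Y)$ thus has $\mu(X)>0$. It lies in $\Exact(\psi,\theta)$, because $\eta\to0$ along the scales $Q_k$.

The complement of $\bigcup_{Y_0\le Y\le Y_1}U(Y)$ is a union of $O(Y_1^2)$ arcs, and the remaining sets $U(Y)$ have total mass $O(Y_1^{-c'})$. By \eqref{arc},
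\[|\widehat{1_X\mu}(n)|\lesssim Y_1^2|n|^{-a/2}+Y_1^{-c'}.\]
Taking $Y_1=|n|^{a/8}$ shows that $1_X\mu$ has polynomial Fourier decay.
\end{proof}

\end{document}
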